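\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\Inv}{\op{Inv}^{\bullet}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}
\title{Cohomological invariants of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mod $2$ cohomological invariants of the moduli stacks of smooth del Pezzo surfaces of degrees $1$, $2$, $3$ and $4$, over an algebraically closed field of characteristic zero. Every invariant of cubic surfaces comes from the Galois action on the lines. In the other three degrees there are further invariants. For quartic surfaces there is just one, and it obstructs the existence of rational points.
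\end{abstract}

\section{Introduction}

\emph{Conventions: $k_0$ is an algebraically closed field of characteristic zero, and all fields contain it. We write $\op{H}^i(K)$ for Galois cohomology with coefficients in $\mathbb{Z}/2$, $\{a_1,\dots,a_i\}$ for symbols, $\op{N}$ for corestriction, and $w_i$ for the Stiefel--Whitney classes of a quadratic form.}

\medskip

The Galois group of a field permutes the $27$ lines of a smooth cubic surface through the Weyl group $W(E_6)$. Every cohomological invariant of this group, in the sense of \cite{GMS}, therefore gives an invariant of cubic surfaces. Bayer-Fluckiger and Serre used this in \cite{BS} to describe the trace form of the algebra of lines. We ask whether there are any other invariants, for cubic surfaces and more generally for del Pezzo surfaces.

The question is made precise by Pirisi's definition \cite{Pi18}. A \emph{cohomological invariant} of a smooth stack $\mathscr{M}$ assigns a class in $\op{H}^\bullet(K)$ to each object of $\mathscr{M}(K)$, naturally in the field $K$. It is also required that, for an object over a Henselian discrete valuation ring, the two values come from one \'etale cohomology class of the ring. The invariants form a graded ring $\Inv(\mathscr{M})$.

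This ring is known for elliptic and hyperelliptic curves \cite{Pi18,Pi17,DL18,DP19}. For curves of genus three, Di Lorenzo and Pirisi computed it in low degree \cite{DP24}. The work closest to ours is \cite{DL25}, where Di Lorenzo obtains invariants in genus three from level structures and shows that the invariants of $W(E_7)$ inject into those of del Pezzo surfaces of degree two. We know of no complete computation for a family of surfaces with moduli.

Let $\D_d$ be the stack of smooth del Pezzo surfaces of degree $d$. For $d\geq5$ its components are classifying stacks, so we assume $d\leq4$. The markings of the Picard lattice form a torsor over $\D_d$ under the Weyl group $W_d$, which has type $E_8,E_7,E_6,D_5$ for $d=1,2,3,4$.

\begin{theorem}\label{main}
The pullback $\Inv(W_d)\to\Inv(\D_d)$ is injective. The Poincar\'e polynomials of $\Inv(\D_d)$ and of the cokernel are as follows.
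\[
\begin{array}{c|l|c}
d&\Inv(\D_d)&\text{cokernel}\\ \hline
4&1+T+2T^2+T^3+2T^4&T^4\\
3&1+T+T^2+T^3+T^4&0\\
2&1+T+T^2+2T^3+2T^4+2T^5+2T^6+T^7&T^5+T^6\\
1&1+T+T^2+T^3+2T^4+T^5+2T^6+T^7+T^8&T^6
\end{array}
\]
\end{theorem}

The new invariant of quartic surfaces has a closed formula. Let $S$ be given by $q_0=q_\infty=0$ in $\mathbb{P}^4_K$, with $q_\infty$ nondegenerate. Set $q_t=q_0+tq_\infty$ and $f(t)=\det q_t$. Let $\vartheta$ be the class of $t$ in $E=K[t]/(f)$, and let $r$ be the nondegenerate part of $q_\vartheta$, which has rank four.

\begin{theorem}\label{quartic}
The class
\[
\Theta(S)=w_4(\langle\det q_\infty\rangle q_\infty)+\op{N}_{E/K}\bigl(\{f'(\vartheta)\}\cdot w_3(r)\bigr)\in\op{H}^4(K)
\]
is a cohomological invariant of $\D_4$. It is the only nonzero invariant that vanishes on all surfaces with a rational point.
\end{theorem}

We study an invariant through its iterated residues, which live on stacks of surfaces with more and more nodes. Filtering by the number of singular points is familiar from Vassiliev's work on discriminants \cite{Va}, and Pirisi uses a stratification of binary forms by double roots in \cite{Pi17}. Here the Weyl group provides smooth partial compactifications of the strata. They bound the invariants from above, and they also let us construct invariants with prescribed residues. The new classes for $d=1,2$ are obtained in this way; we do not have closed formulas for them.

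\section{Cohomological invariants and Weyl groups}

All the stacks whose invariants we consider are smooth quotient stacks. Points, residue fields and Rost complexes \cite{Ro} refer to an equivariant approximation by an algebraic space \cite{Gu}. The differential of the Rost complex is computed by normalizing, taking residues and corestricting. We write $A^i(\mathscr{M},\op{H}^j)$ for its cohomology at the term formed by classes of degree $j$ at points of codimension $i$.

By \cite[sec.~4]{Pi18}, an invariant is the same thing as a collection of classes at the generic points with no residues. In particular, passing to an affine bundle or removing a closed substack of codimension at least two does not change the invariants.

Suppose that $G$ is an extension of a product of general linear groups by a unipotent group, acting by affine maps on an affine space $V$. Let $V^\circ$ be an invariant open subset whose complement has codimension at least $i+2$. Homotopy invariance, localization and the projective bundle formula give
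\begin{equation}\label{vanish}
A^i([V^\circ/G],\op{H}^j)=0\qquad\text{for }j>0.
\end{equation}

\begin{theorem}[Serre \cite{Se}, see also Hirsch \cite{Hi}]\label{serre}
The invariants of a Weyl group have a basis indexed by the conjugacy classes of elements $g$ with $g^2=1$. The degree of a basis element is the multiplicity of the eigenvalue $-1$ of $g$. For our groups the degrees are
\[
\begin{array}{ll}
D_5:\ 0,1,2,2,3,4;&E_7:\ 0,1,2,3,3,4,4,5,6,7;\\
E_6:\ 0,1,2,3,4;&E_8:\ 0,1,2,3,4,4,5,6,7,8.
\end{array}
\]
\end{theorem}

\begin{lemma}\label{versal}
A nonzero invariant of $W_d$ is nonzero on some del Pezzo surface of degree $d$ that has a rational point.
\end{lemma}
\begin{proof}
We use a classical construction, see \cite{Pk}. Let $Q$ be the root lattice and $\h=\op{Hom}(Q,\mathbb{G}_a)$. Consider marked del Pezzo surfaces with a cuspidal anticanonical curve $C$ and an isomorphism $\op{Pic}^0(C)\simeq\mathbb{G}_a$. They are the blow-ups of the plane at $9-d$ smooth points of a fixed cuspidal cubic, in general position, and they have no automorphisms. Restricting line bundles to $C$ identifies their moduli space, $W_d$-equivariantly, with the complement $\h^{\rm reg}$ of the root hyperplanes.

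The universal family descends to $\h^{\rm reg}/W_d$, and the cusp gives a section. Its torsor of markings is $\h^{\rm reg}$, which is versal. We conclude by \cite[I.12.3]{GMS}.
\end{proof}

\section{The stacks of nodal surfaces}

Fix $d$ and write $W=W_d$. Let $\X\supset\D_d$ be the stack of del Pezzo surfaces with at most rational double points, and let $\widetilde\X$ be its normalization in the torsor of markings. The singularities of a geometric point $S$ of $\X$ define a root system $R_S$, with Weyl group $W_S\subset W$ and reflection representation $\h_S$.

There are no local-to-global obstructions to deforming $S$ \cite[3.1]{HP}. Together with Brieskorn's simultaneous resolution \cite{Br,BW}, this gives the following local picture. On a smooth chart, \'etale locally at $S$, the stack $\X$ is $\h_S/W_S\times\A^N$, and the $W$-cover $\widetilde\X$ is induced from the $W_S$-cover $\h_S\times\A^N$. The root system of the fibre over $h\in\h_S$ consists of the roots vanishing at $h$. Thus the locus where $R_S$ has rank $m$ has codimension $m$.

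\begin{definition}
A \emph{$k$-frame} is a sequence $L=(s_1,\dots,s_k)$ of distinct commuting reflections in $W$. We set
\[
\N_k=\Bigl(\coprod_L\widetilde\X^L\Bigr)\big/W,
\]
where the fixed loci and the quotient are taken as finite schemes over the charts of $\X$. The symmetric group $\mathfrak{S}_k$ acts on $\N_k$ by reordering frames. We denote by $\Delta_k\subset\N_k$ the image of the map $\N_{k+1}\to\N_k$ that forgets the last reflection.
\end{definition}

Note that $\N_0\smallsetminus\Delta_0=\D_d$.

\begin{lemma}\label{local}
The stack $\N_k$ is smooth, $\Delta_k$ is a divisor, and $\N_{k+1}$ is its normalization. If $\xi\in\Delta_k$ has codimension two in $\N_k$, one of the following holds.
\begin{enumerate}
\item[(a)] There is a single point of $\N_{k+1}$ over $\xi$. It has the same residue field as $\xi$ and is not in $\Delta_{k+1}$.
\item[(b)] The fibre of $\N_{k+1}$ over $\xi$ is \'etale of degree two and consists of generic points of $\Delta_{k+1}$. When these are viewed as generic points of $\N_{k+2}$, the involution of the fibre is the transposition $(k+1,k+2)$.
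\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_{S,L}$ be the Weyl group of the roots of $R_S$ orthogonal to $L$. Pointwise stabilizers in $W_S$ are generated by reflections, so the centralizer of $L$ in $W_S$ is $\langle L\rangle\times W_{S,L}$. Hence $\N_k$ is locally $\h_S^L/W_{S,L}\times\A^N$, which is smooth by Chevalley's theorem. In this model $\Delta_k$ is the discriminant of $W_{S,L}$, and $\N_{k+1}$ is its normalization.

At $\xi$ the group $W_{S,L}$ has type $A_1$, $A_2$ or $2A_1$. The discriminant is then smooth, a cusp, or a normal crossing. The first two cases give (a) and the last gives (b).
\end{proof}

The Rost differential squares to zero. By case (a), the residue along $\Delta_k$ is therefore a map
\[
\partial:\Inv(\N_k\smallsetminus\Delta_k)\longrightarrow\op{Inv}^{\bullet-1}(\N_{k+1}\smallsetminus\Delta_{k+1}).
\]
Let $\theta\in\Inv(\D_d)$. By case (b), $\partial^k\theta$ is fixed by $(k-1,k)$. As $\partial$ is equivariant for permutations of the earlier reflections, induction shows that $\partial^k\theta$ is fixed by $\mathfrak{S}_k$.

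Each reflection $s_i$ belongs to a singular point $p_i$ of the surface. We call the $p_i$ the \emph{marked points}, and denote by $\N_k^\circ\subset\N_k$ the open substack where no three of them coincide. At its generic points $R_S$ has type $kA_1$, so these classify surfaces with exactly $k$ nodes and an ordering of the nodes. At points of codimension one the possible types are
\begin{equation}\label{types}
kA_1,\qquad (k+1)A_1,\qquad A_2+(k-1)A_1,\qquad A_3+(k-2)A_1.
\end{equation}
The second occurs exactly along $\Delta_k$, and the last where two marked points collide. For all these types, and whenever the marked points are distinct, the marked surface determines the frame up to $W_S$. It then determines the point of $\N_k$.

Write $\theta_k$ for the restriction of $\partial^k\theta$ to $\N_k^\circ\smallsetminus\Delta_k$.

\begin{proposition}\label{filtration}
The subspaces $F_k=\{\theta\mid\theta_{k+1}=0\}$ form a finite increasing filtration of $\Inv(\D_d)$, and $\theta\mapsto\theta_k$ gives an injection
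\[
F_k/F_{k-1}\hookrightarrow\op{Inv}^{\bullet-k}(\N_k^\circ)^{\mathfrak{S}_k}.
\]
\end{proposition}
\begin{proof}
The only residue of $\theta_k$ on $\N_k^\circ$ is $\theta_{k+1}$, and $\N_k$ is empty for $k>8$.
\end{proof}

\section{Upper bounds}

We bound the groups in Proposition \ref{filtration} using explicit families. Let $P$ be a smooth variety carrying a family of surfaces with $k$ marked singular points. Suppose that on the generic fibre these are distinct nodes and are the only singularities. The \emph{bad locus} is where the fibre is not in $\X$, or a marked point is undefined, or three marked points meet. By normality, its complement maps to $\N_k^\circ$. If the bad locus has codimension at least two, invariants of $\N_k^\circ$ pull back to invariants of $P$.

In each degree we list families such that every surface with exactly $k$ nodes, all rational over its field of definition $K$, is the fibre over a $K$-point of one of them. A symmetric invariant of $\N_k^\circ$ is then determined by its pullbacks. A family over an affine space contributes at most $T^k$ to the Poincar\'e polynomial. We use the standard projective models of singular del Pezzo surfaces, for which see \cite[ch.~8, 9]{Do}. Inequalities of polynomials are coefficientwise.

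\begin{lemma}\label{b3}
The Poincar\'e polynomial of $\Inv(\D_3)$ is at most $1+T+T^2+T^3+T^4$.
\end{lemma}
\begin{proof}
A cubic surface lies in $\X$ if it is normal and not a cone. Its singular points are then linearly independent, and we put them at coordinate points.

For $k\leq2$ take all cubic forms singular at $k$ coordinate points, a space of dimension $20-4k$. Cones, reducible cubics and cubics singular along a line form families of dimensions $13$, $13$ and $14$. The singular locus of a reduced cubic has dimension at most one, and the nonreduced ones depend on $7$ parameters. So the bad locus has dimension at most $14+k-3k$, and codimension at least two.

For $k=3$ the equation can be written $x_0x_1x_2+x_3^2\sum c_ix_i$. A singular curve would meet $x_3=0$ at a marked point. The first marked point is an isolated singularity unless $c_0=c_3=c_1c_2=0$, and similarly for the others. The bad locus thus has codimension three in $\A^4$.

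For $k=4$, rescaling the coordinates gives Cayley's cubic, so we may take $P$ to be a point.
\end{proof}

\begin{lemma}\label{b4}
The Poincar\'e polynomial of $\Inv(\D_4)$ is at most $1+T+2T^2+T^3+2T^4$.
\end{lemma}
\begin{proof}
A complete intersection of two quadrics in $\mathbb{P}^4$ lies in $\X$ if it is normal and not a cone. Each node is a vertex of a quadric of the pencil, corresponding to a multiple root of the determinant.

For $k=0$ take all pairs of quadratic forms. The singular intersections form an irreducible hypersurface whose general member is nodal, so the bad locus has codimension at least two.

For $k=1$ take $x_0x_1+q=r=0$, with $q,r$ forms in $x_1,\dots,x_4$. The surface lies in $\X$ if the curve $q=r=0$ is smooth. Some nodal surfaces have a singular section $x_0=0$. So the bad locus is a proper closed subset of the irreducible discriminant of $(q,r)$.

If two nodes are vertices of different quadrics, the equations can be written
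\[
x_0x_2+q(x_3,x_4)=x_1x_3+r(x_2,x_4)=0.
\]
The singularities are isolated unless $q=0$, $r=0$ or $q(0,1)=r(0,1)=0$. This family contributes $T^2$.

If two nodes are vertices of the same quadric, the equations can be written $x_0x_1+q=r=0$, with $q,r$ forms in $x_2,x_3,x_4$ and $r$ nondegenerate. The bad locus is where $q$ is a multiple of $r$. By homotopy invariance the pullback of an invariant is independent of $q$, so it is an invariant of the conic $r=0$. The invariants of conics are spanned by $1$ and the Brauer class \cite{GMS}. This family contributes $T^2+T^4$.

A quintic has at most two multiple roots, so for $k\geq3$ we are in the last situation. The further nodes are double zeros of $q$ on the conic, which is therefore split. For $k=3$ fix the conic and one double zero; then $q$ modulo $r$ ranges over $\A^3\smallsetminus0$. For $k=4$ the surface is unique.
\end{proof}

\begin{lemma}\label{b2}
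The Poincar\'e polynomial of $\Inv(\D_2)$ exceeds that of $\Inv(W_2)$ by at most $T^5+2T^6$.
\end{lemma}
\begin{proof}
The surface is $y^2=F(x_0,x_1,x_2)$. It lies in $\X$ if the quartic $F=0$ is reduced and is not four concurrent lines.

For $k\leq3$ independent nodes, take all quartics singular at $k$ coordinate points. These spaces have dimensions $15,12,9,6$. Their bad loci consist of forms $\ell^2q$, squares of conics and cones, and have dimensions $8,7,6,3$. Note that the codimension is at least three.

For three collinear nodes take $F=x_2(x_0x_1(x_0+x_1)+x_2q)$ with $q$ any quadratic form. For a line and a nodal cubic take the same equation with $q=q(x_0,x_1)$. There is no bad locus, and these families contribute $T^3+T^4$.

In the remaining cases there are four nodes in general position, which we fix. Let $q_1,q_2$ be two of the line pairs through them. Then $F=Q(q_1,q_2)$ for a nondegenerate binary quadratic form $Q$.

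For $k=4$ we let $Q$ range over the complement of the quadric cone in $\A^3$. The punctured cone is $(\A^2\smallsetminus0)/\mu_2$, whose invariants have Poincar\'e polynomial $1+T$. Taking the residue along it bounds the contribution by $T^4(1+T+T^2)$.

For $k=5$ take $F=q_1(aq_1+cq_2)$, and for $k=6$ take $F=cq_1q_2$, with $a\in\A^1$ and $c\in\mathbb{G}_m$. These contribute $(T^5+T^6)(1+T)$. Now add up and compare with Theorem \ref{serre}.
\end{proof}

\begin{lemma}\label{b1}
The Poincar\'e polynomial of $\Inv(\D_1)$ exceeds that of $\Inv(W_1)$ by at most $T^6$.
\end{lemma}
\begin{proof}
The surface is $y^2=F$, where $F=x^3+a_2x^2+a_4x+a_6$ and $a_i$ is a form of degree $i$ in $s,t$. Its singular points are those of the curve $C=\{F=0\}$ in the total space of $\mathscr{O}_{\mathbb{P}^1}(2)$. This curve has arithmetic genus four and at most one singular point in each fibre. Its intersection number with a section $x=e(s,t)$ is six. The surface lies in $\X$ unless $C$ is nonreduced or, after translating $x$, we have $F=x^3+\lambda\ell^4x+\mu\ell^6$ with $\ell$ linear. A reduced curve of the latter form has a single singular point.

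\emph{At most three nodes.} We move the nodes to fixed fibres $\ell_i=0$ and onto the section $x=0$. With $p=\ell_1\cdots\ell_k$ we get $F=x^3+ax^2+pbx+p^2c$, an affine space of dimension $15-3k$. The nonreduced curves have dimension $6-k$. The other bad curves occur only for $k\leq1$ and have dimension at most six. Again the bad locus has codimension at least three.

\emph{Four nodes, $C$ reducible.} Take
\begin{equation}\label{red}
F=x(x^2+ax+b),\qquad b=\ell_1\ell_2\ell_3\ell_4,
\end{equation}
with $a$ quadratic and the $\ell_i$ linear. The bad locus has codimension two in $\A^{11}$.

\emph{Four nodes, $C$ irreducible.} The nodes do not lie on a section. Interpolating $sx$ and $tx$ at the nodes, we find cubic forms $g_1,g_2$ such that the nodes are cut out by $u=sx-g_1$ and $v=tx-g_2$, with
\[
tg_1-sg_2=\ell_1\ell_2\ell_3\ell_4\neq0.
\]
The solutions $(\ell_i,g_j)$ of this equation form an affine bundle over $(\A^2\smallsetminus0)^4$. For any solution, $u=v=0$ defines a scheme $Z$ of length four, and $I_Z^2$ has colength twelve.

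The ideal $(u,v)^2\subset K[s,t,x]$ is unmixed, and it agrees with $(s,t)^2$ at the generic point of $s=t=0$. So the forms $a_2x^2+a_4x+a_6$ in $I_Z^2$ are spanned by $u^2,uv,v^2$. The twelve conditions are therefore independent on this $15$-dimensional space, and the monic $F\in I_Z^2$ form an affine bundle of rank three.

If $Z$ is reduced then so is $F$, since $Z$ is not on a section. For any $Z$ the general $F$ is reduced, by Bertini's theorem. Hence the bad locus has codimension at least two, and this family contributes $T^4$.

\emph{Five nodes.} Now $C$ is the union of a section and a nodal bisection. We put the node of the bisection over $s=0$. Then
\[
F=x\Bigl(x^2+2cax+c^2\prod_{i=1}^4(t-t_is)\Bigr),\qquad a=t^2-\tfrac12\Bigl(\sum t_i\Bigr)st+\lambda s^2,
\]
with $(c,t_i,\lambda)\in\mathbb{G}_m\times\A^5$. The bad locus has codimension two, so the contribution is $T^5+T^6$.

\emph{Six nodes.} Here $F=x(x-A)(x-B)$. We can write $A=\ell_{12}\ell_{34}$, $B=\ell_{13}\ell_{24}$ and $B-A=\ell_{14}\ell_{23}$, with either ordering of each pair of linear factors. The $\ell_{ij}$ satisfy the Pl\"ucker relation, so they describe the pencil of lines in $\mathbb{P}^3$ through a point $(m_i)$ and in a plane $(n_i)$. As the nodes are distinct, all $m_i$ and $n_i$ are nonzero. With $z_i=m_in_i$ and $c=\prod m_i$ we obtain
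\[
A=c(u_1-u_2)(u_3-u_4),\qquad B=c(u_1-u_3)(u_2-u_4)
\]
on the two-dimensional space $\{\sum z_iu_i=0\}/(1,1,1,1)$. So we may take $P$ to be the product of $\mathbb{G}_m$ with the complement of the four lines $z_i=0$ in the projective plane $\sum z_i=0$. There is no bad locus.

Taking residues along the lines shows that
\[
\Inv(P)=(\mathbb{F}_2\oplus U\oplus\Lambda^2U)\otimes\langle1,\{c\}\rangle,
\]
where $U$ is the three-dimensional space spanned by the $\{z_i/z_j\}$. The group $\mathfrak{S}_4$ reorders the nodes by permuting the $z_i$. It fixes no nonzero element of $\Lambda^2U\simeq\mathbb{F}_2^4/(1,1,1,1)$. Its fixed classes are thus spanned by $1,\zeta,\{c\},\zeta\{c\}$, where $\zeta=\{z_1z_2z_3z_4\}$.

Let $\kappa_{ij}$ be the square class of the difference between the simple and the double root of $F$ at the node $\ell_{ij}=0$. We have $\kappa_{ij}=\{cz_hz_l\}$, where $\{h,l\}$ is the complement of $\{i,j\}$. Exchanging the two nodes in each of the three pairs fixes $\zeta=\kappa_{12}+\kappa_{34}$, and sends $\{c\}=\kappa_{12}+\kappa_{13}+\kappa_{14}$ to $\{c\}+\zeta$. So symmetric invariants pull back into the span of $1,\zeta,\zeta\{c\}$, and contribute at most $T^6+T^7+T^8$.

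The total is $1+T+T^2+T^3+2T^4+T^5+2T^6+T^7+T^8$.
\end{proof}

\section{The invariants of $\D_3$ and $\D_4$}

For $d=3$, Theorem \ref{main} follows from Theorem \ref{serre} and Lemmas \ref{versal} and \ref{b3}. For $d=4$ we need the class $\Theta$.

\begin{proposition}\label{theta}
The class $\Theta$ is a nonzero invariant of $\D_4$, and it vanishes on surfaces with a rational point.
\end{proposition}
\begin{proof}
For a form $q$ of rank five put $\gamma(q)=w_4(\langle\det q\rangle q)$. This depends only on the similarity class of $q$. As $-1$ is a square, it vanishes when $q$ is isotropic. We also have $\{a,a\}=0$ for all $a$, so a form $r$ of rank four satisfies
\[
w_3(\langle a\rangle r)=w_3(r),\qquad w_4(\langle a\rangle r)=w_4(r)+\{a\}w_3(r).
\]
It follows that the residue of $\gamma(q_t)$ along $f=0$ is $\epsilon=w_3(r)\in\op{H}^3(E)$. There are no other residues on $\mathbb{P}^1_K$. The exact sequence for the cohomology of $K(t)$ gives
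\begin{equation}\label{recip}
\op{N}_{E/K}(\epsilon)=0,\qquad \gamma(q_t)=\gamma(q_\infty)+\op{N}_{E(t)/K(t)}(\{t-\vartheta\}\epsilon).
\end{equation}

A change of coordinates in $\mathbb{P}^4$, or a change of basis of the pencil preserving the line of $q_\infty$, multiplies $f'(\vartheta)$ by an element of $K^*$. By the first formula in \eqref{recip} this does not change $\Theta$. If $q_0$ is nondegenerate, exchanging $q_0$ and $q_\infty$ multiplies $f'(\vartheta)$ by $\vartheta$ up to squares. By the second formula at $t=0$, this does not change $\Theta$ either. So $\Theta$ depends only on $S$.

For a smooth surface over a Henselian discrete valuation ring, we can choose $q_\infty$ unimodular. Then $E$ is \'etale, $r$ is unimodular and $f'(\vartheta)$ is a unit. The formula thus defines a class over the ring, and $\Theta$ is an invariant.

If $S(K)\neq\emptyset$, then $q_t$ and $q_\infty$ are isotropic. Hence $\epsilon=0$ and $\Theta(S)=0$.

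Finally, take $K=k_0(a_2,a_3,a_4)((\pi))$ and
\[
q_t=\pi x_0^2+2tx_0x_1+x_1^2+\sum_{i=2}^4a_i(t-i)x_i^2.
\]
Then $E=K(\sqrt\pi)\times K^3$. The classes $\gamma(q_\infty)$ and $\epsilon$ are unramified. The element $f'(\vartheta)$ is a uniformizer in the first factor and a unit in the others. So the residue of $\Theta$ is $\{a_2,a_3,a_4\}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quartic}, and of Theorem \ref{main} for $d=4$]
By Lemma \ref{versal} and Proposition \ref{theta}, the class $\Theta$ does not come from $W_4$. Lemma \ref{b4} then gives $\Inv(\D_4)=\Inv(W_4)\oplus\mathbb{F}_2\Theta$. The uniqueness of $\Theta$ follows from Lemma \ref{versal}.
\end{proof}

\section{The invariants of $\D_1$ and $\D_2$}

Let $d$ be $1$ or $2$. We construct an invariant of degree six by prescribing its fourth residue and working back to $\D_d$.

For $d=2$ set $\beta_5=0$. For $d=1$, a five-nodal branch curve contains one section $x=e$ and has one node $p$ off that section; we set $\beta_5=\{(x-e)(p)\}$. This is the class $\{c\}$ in the proof of Lemma \ref{b1}. It is nonzero, independent of the ordering of the nodes, and unramified where a sixth node appears.

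\begin{lemma}\label{start}
There is a nonzero invariant $\beta_4$ of degree two on $\N_4^\circ\smallsetminus\Delta_4$ that is independent of the ordering of the nodes and has residue $\beta_5$.
\end{lemma}
\begin{proof}
Let $d=2$. On the component where $F=Q(q_1,q_2)$ is a pair of conics, set $\beta_4=w_2(Q)$. On the other components set $\beta_4=0$. A reduced limit of pairs of conics is a pair of distinct conics, so $Q$ stays nondegenerate and $\beta_4$ is unramified.

Let $d=1$, and consider first the component where $C$ is reducible. The family \eqref{red}, with its bad locus removed, is a smooth atlas for it. For a binary quartic $h$ put $[h]=\op{N}\{h'(\vartheta),a(\vartheta)\}$, where we use an affine coordinate and corestrict from the algebra generated by a root $\vartheta$ of $h$. We set
\[
\beta_4=[g]+[b],\qquad g=a^2-4b.
\]
A linear change of $(s,t)$ with determinant $\lambda$ adds $\{\lambda,\op{Res}(a,b)\}$ to both terms. So $\beta_4$ is well defined.

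Residues can occur along three kinds of divisors. Where $a$ and $b$ have a common root, the two residues are $\{g'\}$ and $\{b'\}$ at that root; they cancel because $g'=-4b'$ there. Where $\ell_i$ and $\ell_j$ become proportional, these two roots of $b$ give equal residues, which cancel. Where $g$ acquires a double root $\vartheta$, the residue is $\{a(\vartheta)\}=\beta_5$.

Now consider the component where $C$ is generically irreducible. Let $x=e_i$ be the section through the three nodes other than $p_i$. Write
\[
F(e_i)=c_i\prod_{j\neq i}\ell_j^2,\qquad\delta_i=(x-e_i)(p_i),\qquad\beta_4=\sum_{i=1}^4\{c_i,\delta_i\}.
\]
The square classes of $c_i$ and $\delta_i$ do not depend on any choices.

At a point of codimension one, of a type listed in \eqref{types}, the nodes specialize to a scheme $Z$ of length four with $F\in I_Z^2$. This scheme embeds in $\mathbb{P}^1$, because a fibre meets $C$ with multiplicity three. It does not lie on a section. Otherwise that section would be a component of $C$, and our point would also lie on the component \eqref{red}, contradicting the smoothness of $\N_4$. Hence the $e_i$ extend. If $t_i$ is an affine coordinate of the fibre through $p_i$, Lagrange interpolation shows that $\delta_i$ is a unit times $\prod_{j\neq i}(t_i-t_j)$.

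Away from $\Delta_4$ the limit curve is irreducible for the same reason, so the $c_i$ are units. The only possible residue then occurs where $p_i$ and $p_j$ collide, and it is $\{c_i\}+\{c_j\}$. This vanishes because $e_i=e_j$ there.

Along $\Delta_4$, exactly one of the sections $x=e_i$ becomes a component of $C$. It contains the fifth node, for which $c_i$ is a smoothing parameter. The residue is $\{\delta_i\}=\beta_5$.
\end{proof}

For a transposition $\tau\in\mathfrak{S}_k$, let $\op{N}_\tau$ denote corestriction from the generic points of $\N_k^\circ$ to those of its quotient by $\tau$. It kills $\beta_4$ and $\beta_5$, since they are pulled back from the quotient.

\begin{proposition}\label{lift}
For $k=3,2,1,0$ there is an invariant $\beta_k$ of degree $6-k$ on $\N_k^\circ\smallsetminus\Delta_k$ with residue $\beta_{k+1}$, such that $\op{N}_\tau\beta_k=0$ for all transpositions $\tau$.
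\end{proposition}
\begin{proof}
We use descending induction on $k$.

\emph{The class $\beta_{k+1}$ is a cycle in the Rost complex of $\N_k^\circ$.} Let $\xi\in\Delta_k\cap\N_k^\circ$ have codimension two, and apply Lemma \ref{local}.

In case (a) we claim that the point over $\xi$ lies in $\N_{k+1}^\circ$, so that $\beta_{k+1}$ is unramified there. Otherwise three of its reflections belong to one singular point, whose root system has rank at most four and is therefore $D_4$. But then there is a fourth orthogonal root, and the point lies in $\Delta_{k+1}$, a contradiction.

In case (b), each irreducible component of $R_S$ is spanned over $\mathbb{Q}$ by at most four orthogonal roots, so it is $A_1$ or $D_4$. If all are $A_1$, the boundary of $\beta_{k+1}$ at $\xi$ is $\op{N}_{(k+1,k+2)}\beta_{k+2}=0$. Otherwise there is a $D_4$ containing $s_i,s_j,s_{k+1},s_{k+2}$ for some $i<j\leq k$. The group $W(D_4)$ induces all double transpositions of these four reflections. Hence $(k+1,k+2)$ acts on the fibre over $\xi$ as $(i,j)$ does. The boundary at $\xi$ is then a residue of $\op{N}_{(i,j)}\beta_{k+1}=0$.

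\emph{Construction of $\beta_k$.} For $d=2$, we take $\beta_3=0$ on the component of three collinear nodes. This has the right residue, as $\beta_4$ vanishes on quartics made of a line and a nodal cubic.

On the remaining component, let $\V_k$ be the open substack where the marked points are distinct. The proofs of Lemmas \ref{b2} and \ref{b1} show that $\V_k=[V_k^\circ/G_k]$, where $V_k^\circ$ is an affine space minus a closed subset of codimension at least three. Here $G_k$ is the stabilizer of the marked points in the group of coordinate changes, which is $GL_3$ for $d=2$ and $GL_2\ltimes\mathbb{G}_a^3$ for $d=1$. By \eqref{vanish} we have $A^1(\V_k,\op{H}^{5-k})=0$. So $\beta_{k+1}$ is the residue of an invariant $\beta_k$ of $\V_k\smallsetminus\Delta_k$.

\emph{The corestrictions vanish.} The class $\op{N}_\tau\beta_k$ has residue $\op{N}_\tau\beta_{k+1}=0$, so it is an invariant of $\V_k/\tau$. It is thus an invariant of the group that stabilizes the marked points up to $\tau$. Modulo its unipotent radical, this group is the semidirect product of a torus with $\mathbb{Z}/2$, which permutes a basis of the characters. By Hilbert's Theorem 90 its torsors correspond to quadratic \'etale algebras. Its invariants therefore have degree at most one, and $\op{N}_\tau\beta_k=0$.

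\emph{There is no residue where two marked points collide.} Suppose that they are $p_1$ and $p_2$. We enlarge $\V_k$ by allowing $p_1=p_2$, together with a length two subscheme $Z$ at this point such that $F\in I_Z^2$. For $d=2$ and $k=3$ we require that $Z$ and $p_3$ are not collinear. For $d=1$ we require that $Z$, together with $p_3$ if present, embeds in $\mathbb{P}^1$.

The $3k$ conditions on $F$ remain independent. For $d=2$ they are the vanishing of distinct coefficients in suitable coordinates. For $d=1$ they give the equation in the proof of Lemma \ref{b1}, with a repeated factor in $p$. So the enlarged stack is smooth, and the new locus is a smooth divisor $\mathscr{A}$. The enlarged stack is quasi-finite over $\X$, because $Z$ must lie in the tangent cone of the branch curve. By Zariski's main theorem it is open in $\N_k^\circ$.

It contains all points of type $A_3+(k-2)A_1$ with $p_1=p_2$ on our component. Indeed, for $d=1$ a tacnode is never tangent to a fibre. For $d=2$ a line through $Z$ and $p_3$ would be part of the quartic, which would put the point on the collinear component.

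The total residue of $\beta_k$ is a cycle, and so is its part along $\Delta_k$ by the first step. Hence the residue along $\mathscr{A}$ is an invariant of $\mathscr{A}$, of degree $5-k>0$. All the configurations $(Z,p_3)$ are equivalent under coordinate changes, so $\mathscr{A}$ is again a quotient as in \eqref{vanish}. For $k=2,3$ its affine space has dimension $9,6$, and its bad locus has dimension at most $6,4$. (These bounds are attained for $d=2$, by the forms $\ell^2q$ with $\ell$ containing $Z$, respectively $p_1$ and $p_3$.) By \eqref{vanish} with $i=0$, the residue is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $d=1,2$]
The invariant $\theta=\beta_0$ has degree six. It satisfies $\theta_4=\beta_4\neq0$ and $\theta_6=0$.

Let $\omega$ be the sixth Stiefel--Whitney class of the reflection representation of $W_d$. Near a surface with six ordered nodes, the twisted quadratic form is $\langle\pi_1,\dots,\pi_6\rangle$ plus a unimodular form, where the $\pi_i$ are local equations of the six branches of $\Delta_0$. Hence $\omega_6=1$. By Theorem \ref{serre}, the class $\omega$ spans $\op{Inv}^6(W_d)$, so $\theta$ does not come from $W_d$. For $d=1$ we conclude by Lemmas \ref{versal} and \ref{b1}.

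For $d=2$, the stack $\D_2$ is a $\mu_2$-gerbe over the stack $\mathscr{Q}$ of smooth plane quartics. The discriminant of $F$ has odd degree $27$ and is well defined up to squares, so it gives an isomorphism $\D_2\simeq\mathscr{Q}\times B\mu_2$. The Poincar\'e polynomial of $\Inv(\D_2)$ is therefore divisible by $1+T$. By Theorem \ref{serre}, so is that of $\Inv(W_2)$. Their difference is nonzero, and at most $T^5+2T^6$ by Lemma \ref{b2}. It is thus equal to $T^5+T^6$.
\end{proof}

\end{document}
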